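\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of the Orlicz diameter estimate for K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the diameter and distance estimates of Guedj--Guenancia--Zeriahi
for K\"ahler metrics with volume density bounded in $L(\log L)^n(\log\log L)^p$.
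It rests on the maximum principle and on a length--area argument in one complex variable.
It applies for $p>2n-1$ rather than $p>2n$, and we show that this range and the resulting
modulus of continuity are optimal.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In Riemannian geometry, diameter bounds usually come from curvature, as in the theorem of
Bonnet and Myers. A K\"ahler metric is determined by its cohomology class and its volume form,
so one may ask for a bound in terms of these two data alone. Such bounds have been obtained under
weaker and weaker integrability assumptions on the volume form
(see in particular \cite{Li21,GPTW21,GPSS24a,GGZ23}).
The purpose of this note is to give a short proof of the main theorem of
Guedj--Guenancia--Zeriahi \cite[Theorem B]{GGZ23}.

\medskip

Let $(X,\omega_X)$ be a compact connected K\"ahler manifold of dimension $n$, with distance $d_X$.
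Let $dV_X$ be a smooth volume form and let $\K$ be a compact subset of the K\"ahler cone.
We denote by $\HH_{A,p,\K}$ the set of K\"ahler forms $\omega=\,$with class $[\omega]\in\K$ whose density
$f=\omega^n/dV_X$ satisfies
\[
\int_X f\,|\log f|^n\,\big(\log\log(f+3)\big)^p\,dV_X\le A .
\]
For $0<r<1/e$ we set $\ell(r):=\log|\log r|$.

\begin{bigthm}\label{thmA}
Fix $A>0$ and $p>2n-1$, and set $\gamma_p:=(p+1-2n)/n$. There is a constant
$C=C(X,\omega_X,dV_X,\K,A,p)$ such that every $\omega\in\HH_{A,p,\K}$ satisfies
\[
\diam(X,\omega)\le C
\]
and, for all $x,y\in X$ with $0<d_X(x,y)<1/e$,
\[
d_\omega(x,y)\le \frac{C}{\big(\log|\log d_X(x,y)|\big)^{\gamma_p/2}} .
\]
\end{bigthm}

Neither the range of $p$ nor the exponent can be improved, on any manifold.

\begin{bigthm}\label{thmB}
Take $\K=\{[\omega_X]\}$, and let $A$ be large enough in terms of $X,\omega_X,dV_X,p$.
\begin{enumerate}
\item If $p\le 2n-1$, the diameter is unbounded on $\HH_{A,p,\K}$.
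\item If $p>2n-1$, the distance estimate of Theorem \ref{thmA} becomes false when $\gamma_p$ is
replaced by any $\gamma>\gamma_p$.
\end{enumerate}
\end{bigthm}

Let us compare this with \cite[Theorem B]{GGZ23}, in the first arXiv version. That theorem assumes
$p>2n$ and states the distance estimate for every exponent $\gamma<p-2n$.
If $(n-1)(p-2n)\le1$, then $\gamma_p\ge p-2n$ and Theorem \ref{thmA} contains the whole statement.
If $(n-1)(p-2n)>1$, the stated range of $\gamma$ needs a correction: by Theorem \ref{thmB}, the
estimate is false for $\gamma_p<\gamma<p-2n$ (for instance for $n=2$, $p=6$, $\gamma=7/4$).
A factor $1/n$ seems to have been dropped, since the argument given there leads to
$\gamma<(p-2n)/n$, which is less than $\gamma_p$.
Thus Theorem \ref{thmA} gives the diameter bound of \cite{GGZ23} in all cases, and the distance
estimate for every exponent for which it is true.

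\smallskip

As in \cite{GGZ23}, we first estimate the modulus of continuity of the potential, and then pass from
the potential to the distance. The second step is local and also applies to currents. It gives
the following form of \cite[Theorem C]{GGZ23} and \cite[Corollary 1.2]{Vu23}, with the endpoint exponent.

\begin{bigthm}\label{thmC}
Let $E\subsetneq X$ be a closed analytic subset, possibly empty. Let $T=\theta+dd^c\f$ be a positive
current, where $\theta$ is a smooth closed real $(1,1)$-form, and assume that $\omega:=T|_{X\setminus E}$
is a K\"ahler form. Assume that for some $K,\delta>0$,
\[
|\f(x)-\f(y)|\le K\,\ell(d_X(x,y))^{-1-\delta}\qquad\text{whenever }0<d_X(x,y)<1/e.
\]
Then $\diam(X\setminus E,\omega)\le C$, and $d_\omega(x,y)\le C\,\ell(d_X(x,y))^{-\delta/2}$ for all
$x,y\in X\setminus E$ with $0<d_X(x,y)<1/e$.
\end{bigthm}

\noindent{\it Method of proof and earlier work.}
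In \cite{GGZ23}, the modulus of continuity of the potential is obtained along the lines of
\cite{DDG14}. This uses a stability estimate proved with Monge--Amp\`ere capacities, Demailly's
regularization, Kiselman's minimum principle, and a comparison of mean values with suprema.
The distance is then estimated by integrating by parts against pluricomplex Green functions.
Vu \cite{Vu23} shortened this second part by slicing with complex lines and carrying out the
Green function computations in dimension one. Together, these two papers give the simplest earlier
proof of the distance estimate that we know.

We use no regularization, no capacity and no Green function estimate. Apart from textbook facts, the
only inputs are Yau's theorem and Tian's exponential integrability estimate. There are three steps.
\begin{enumerate}
\item An $\omega$-plurisubharmonic function on a ball cannot have a peak which is both high and of
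small volume (Lemma \ref{lem:peak}).
\item We apply this to the difference between the potential and one of its translates, at a point
chosen by doubling the variables (Proposition \ref{prop:modulus}).
\item We join two nearby points by two straight segments in the complex line through them.
Jensen's formula and the Cauchy--Schwarz inequality show that these can be chosen short
(Lemma \ref{lem:length}).
\end{enumerate}

Each of these devices has a history. Step (1) combines the level set iteration of De Giorgi and
Ko\l odziej \cite{Kol98} with an auxiliary Monge--Amp\`ere equation, as in Chen--Cheng \cite{CC21} and
Guo--Phong--Tong \cite{GPT23}. We apply H\"older's inequality once, to the sum over all levels,
and this is what lowers $2n$ to $2n-1$.
In step (2), the localization at an extremum is B\l ocki's \cite{Blo05}, and doubling the variables
comes from the theory of viscosity solutions \cite{CIL92}. The logarithmic penalty plays the role of the
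logarithmic term in the Kiselman transform. A penalty of the same shape appears in the
sup-convolution of Chu--Liu \cite{CL26}, and Ko\l odziej \cite{Kol08} already worked chart by chart.
In step (3), the restriction to lines is Vu's idea, and the averaging is the classical length--area
method \cite[Chapter 4]{Ahl73}. Lengths of segments were averaged in K\"ahler geometry by
Demailly--Peternell--Schneider \cite{DPS93}.

A different line of work bounds diameters through the Green function of $\omega$ or through Sobolev
inequalities \cite{GPSS24a,GPSS24b,GT25,Vu26}; see \cite{GSS26} for a short treatment under the stronger
assumption that $\int_X f|\log f|^q\,dV_X$ is bounded for some $q>n$. For Orlicz densities, see Liu
\cite{Liu24} and Zhang--Zhang \cite{ZZ26}; the latter reach $p>2n$. These methods give volume
non-collapsing and allow the class to degenerate, which we do not attempt here.
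To our knowledge, the range $2n-1<p\le 2n$ and the exponent $\gamma_p$ are new.

\section{Continuity of the potential}\label{sec:potential}

\subsection{Setup}\label{sec:setup}

We write $dd^c=i\partial\bar\partial$, and $|S|:=\int_S dV_X$ for a Borel set $S\subset X$.
Rescaling $\omega_X$ only affects constants, so we assume that $\int_X\omega_X^n=1$.
We shall use the following two results.

\begin{itemize}
\item[(Y)] (Yau \cite{Yau78}.) For every smooth positive volume form $\nu$ of mass $1$, there is a smooth
function $\psi$ with $\omega_X+dd^c\psi>0$, $\ \sup_X\psi=0$ and $(\omega_X+dd^c\psi)^n=\nu$.
\item[(T)] (Tian \cite[Proposition 2.1]{Tia87}.) There are $\alpha,C>0$ such that
$\int_Xe^{-\alpha\psi}dV_X\le C$ for every smooth function $\psi$ with $\omega_X+dd^c\psi\ge0$ and
$\sup_X\psi=0$.
\end{itemize}

Take a finite atlas of coordinate balls and translate the coordinates. In this way every point of $X$ is
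the center of a chart $\{|z|<3\}\subset\C^n$ in which $dV_X$ and $d_X$ are uniformly comparable to their
Euclidean counterparts, and $\omega_X=dd^cq$ with $-C\le q\le0$.
We only use these charts, and we write $B:=\{|z|\le1\}$.

In the rest of this section we fix $p>n-1$ and $\omega\in\HH_{A,p,\K}$, and we set
\[
\mu:=\omega^n=f\,dV_X,\qquad \beta:=\frac{p+1-n}{n}>0 .
\]
The letters $c,C,C_0,\dots$ denote positive constants depending only on $X,\omega_X,dV_X,\K,A,p$.

We can cover $\K$ by finitely many closed cubes contained in the K\"ahler cone. Choose a K\"ahler form in
the class of each vertex. By the $\partial\bar\partial$-lemma,
\begin{equation}\label{eq:decomp}
\omega=\theta+dd^c\f,\qquad \sup_X\f=0,
\end{equation}
where $\theta$ is a convex combination of these finitely many forms. Hence $\theta\le C\omega_X$, and in
each chart $\theta$ has a potential with uniformly bounded $\mathcal C^3$-norm. We fix $c>0$ such that
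$\theta\ge 2c\,dd^c|z|^2$ in each chart.

\subsection{A local maximum principle}

The Monge--Amp\`ere equation is used only in the following lemma.

\begin{lem}\label{lem:peak}
There is a constant $C_0$ with the following property. Let $w$ be a smooth function near $B$ such that
$\omega+dd^cw\ge0$ on $B$ and $w<0$ on $\partial B$. For every integer $m\ge1$,
\[
\max_B w>C_0\,m^{-\beta}\quad\Longrightarrow\quad |\{z\in B:\ w(z)\ge0\}|\ge e^{-2^m}.
\]
\end{lem}

\begin{proof}
For $s\ge0$, the set $E_s:=\{z\in B: w(z)\ge s\}$ is compact and does not meet $\partial B$.

\smallskip\noindent{\it Step 1. For $s\ge0$ and $a,t>0$,}
\begin{equation}\label{eq:decay}
\mu(E_s)<a^n\quad\Longrightarrow\quad |E_{s+t}|\le C\,e^{-\alpha t/a}.
\end{equation}
Since $a^{-n}\mu(E_s)<1$, there is a smooth function $g>0$ on $X$ with $g>a^{-n}$ on $E_s$ and
$\int_Xg\,d\mu=1$. Let $\psi$ be given by (Y) for $\nu=g\,\omega^n$, and set $v:=q+\psi$.
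On $B$ we have $v\le0$, $\ dd^cv>0$ and $(dd^cv)^n=g\,\omega^n$.

Let $z_0$ be a maximum point of $w+av$ on $B$. If $z_0\in E_s$, then $z_0$ is an interior point, so
\[
0<a\,dd^cv\le-dd^cw\le\omega\qquad\text{at }z_0 .
\]
Taking determinants gives $a^ng(z_0)\le1$, contrary to the choice of $g$. Hence $z_0\notin E_s$, and
$w+av\le w(z_0)<s$ on $B$. In particular $-v\ge t/a$ on $E_{s+t}$. Since
$\int_Be^{-\alpha v}dV_X\le C$ by (T), we obtain \eqref{eq:decay}.

\smallskip\noindent{\it Step 2. Iteration.}
For $k\ge1$, define $a_k>0$ by
\[
a_k^n:=e^{-2^{k-1}}+\mu\big(\{\log f>2^{k-1}\}\big).
\]
Suppose that $|E_s|<e^{-2^k}$. Splitting $E_s$ according to whether $\log f\le 2^{k-1}$, we get
$\mu(E_s)<a_k^n$. By \eqref{eq:decay}, it follows that $|E_{s+t}|<e^{-2^{k+1}}$ for $t=C_12^ka_k$,
provided that $C_1$ is large enough.

Assume now that $|E_0|<e^{-2^m}$. By induction on $k\ge m$, the open set where
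$w>C_1\sum_{k\ge m}2^ka_k$ has measure zero, so it is empty. It remains to prove that
$\sum_{k\ge m}2^ka_k\le Cm^{-\beta}$.

\smallskip\noindent{\it Step 3. Summation.}
The sum $\sum_{k=1}^j2^{nk}k^p$ is at most twice its last term. Therefore
\begin{align*}
\sum_{k\ge1}2^{nk}k^pa_k^n
&=C+\int_X\Big(\sum_{k\ge1,\ 2^{k-1}<\log f}2^{nk}k^p\Big)f\,dV_X\\
&\le C+C\int_Xf\,|\log f|^n\big(\log\log(f+3)\big)^p\,dV_X\ \le\ C .
\end{align*}
H\"older's inequality now gives
\[
\sum_{k\ge m}2^ka_k\le\Big(\sum_{k\ge m}2^{nk}k^pa_k^n\Big)^{\frac1n}
\Big(\sum_{k\ge m}k^{-\frac p{n-1}}\Big)^{\frac{n-1}n}\le C\,m^{-\frac{p+1-n}{n}} .
\]
For $n=1$, the second factor is to be read as $m^{-p}$.
\end{proof}

\subsection{Doubling the variables}

\begin{prop}\label{prop:modulus}
The potential $\f$ in \eqref{eq:decomp} satisfies $\|\f\|_\infty\le C$ and
\[
|\f(x)-\f(y)|\le C\,\ell(d_X(x,y))^{-\beta}\qquad\text{whenever }0<d_X(x,y)<1/e .
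\]
\end{prop}

\begin{proof}
{\it Step 1. The uniform bound.}
Set $M:=-\min_X\f$. In the chart centered at a minimum point of $\f$, consider
\[
w:=-\f-M+c\big(\tfrac12-|z|^2\big).
\]
We have $\omega+dd^cw=\theta-c\,dd^c|z|^2\ge0$, $\ w<0$ on $\partial B$, and $w(0)=c/2$.
Apply Lemma \ref{lem:peak} with a fixed $m$ such that $C_0m^{-\beta}<c/2$. It shows that
$-\f\ge M-c/2$ on a set of volume at least $e^{-2^m}$. On the other hand $\int_X|\f|\,dV_X\le C$,
by (T) applied to $\f/C$. Hence $M\le C$.

Stokes' theorem then gives
\[
\int_Xi\partial\f\wedge\bar\partial\f\wedge\omega_X^{n-1}
=\int_X(-\f)(\omega-\theta)\wedge\omega_X^{n-1}\le M\int_X\omega\wedge\omega_X^{n-1}\le C .
\]
So in each chart, for every $h\in\C^n$ with $|h|\le1$,
\begin{equation}\label{eq:transl}
\int_B|\f(z+h)-\f(z)|^2\,dV_X(z)\le C|h|^2 .
\end{equation}

\smallskip\noindent{\it Step 2. The choice of two points.}
Let $m$ be an integer, larger than a uniform constant, and set
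\[
r:=e^{-2^{m+1}},\qquad \e:=4C_0c^{-1}m^{-\beta}.
\]
Thus $\e$ is small, and $r$ is much smaller than any fixed power of $\e$. Let $(x_0,y_0)$ be a maximum
point on $X\times X$ of
\[
\Phi(x,y):=(1-\e)\f(y)-\f(x)-\e^2\log\Big(1+\frac{d_X(x,y)}r\Big).
\]
Since $\Phi\ge0$ on the diagonal and $-M\le\f\le0$, we have
\[
d_X(x_0,y_0)\le r\,e^{M/\e^2}\le\sqrt r ,
\]
because $M/\e^2\le Cm^{2\beta}\le2^m$. In the chart centered at $x_0$, the point $y_0$ therefore has
coordinates $h$ with $|h|\le C\sqrt r$. For $z\in B$, set
\[
D(z):=(1-\e)\f(z+h)-\f(z).
\]
We have $d_X(z,z+h)\le C\,d_X(x_0,y_0)$, so the inequality $\Phi(z,z+h)\le\Phi(x_0,y_0)$ yields
\begin{equation}\label{eq:almostmax}
D\le D(0)+C\e^2\qquad\text{on }B.
\end{equation}

\smallskip\noindent{\it Step 3. We claim that $D(0)\le C\e$.}
Consider
\[
w:=D-D(0)+c\,\e\big(\tfrac12-|z|^2\big).
\]
By \eqref{eq:almostmax}, $w<0$ on $\partial B$. Let $\tau(z):=z+h$. Since
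$\tau^*dd^c\f\ge-\tau^*\theta$, we have
\[
\omega+dd^cw\ \ge\ (\theta-\tau^*\theta)+\e\,\big(\tau^*\theta-c\,dd^c|z|^2\big)
\ \ge\ (c\,\e-C|h|)\,dd^c|z|^2\ \ge\ 0 .
\]
Moreover $w(0)=2C_0m^{-\beta}$. Lemma \ref{lem:peak} thus shows that $|\{w\ge0\}|\ge e^{-2^m}=\sqrt r$.
By \eqref{eq:transl}, on the other hand,
\[
|\{z\in B:\ \f(z+h)-\f(z)>\e\}|\le Cr\e^{-2}<\sqrt r .
\]
Hence there is a point $z\in B$ with $w(z)\ge0$ and $\f(z+h)-\f(z)\le\e$. At this point,
\[
D(0)\le D(z)+c\,\e/2\le(1+M+c/2)\,\e ,
\]
which proves the claim.

\smallskip\noindent{\it Step 4. Conclusion.}
If $d_X(x,y)\le r$, then, since $\f\le0$,
\[
\f(y)-\f(x)\le\Phi(x,y)+\e^2\log2\le D(0)+\e^2\le C\,m^{-\beta}.
\]
When $d_X(x,y)>0$ is small, we choose $m$ with $e^{-2^{m+2}}<d_X(x,y)\le e^{-2^{m+1}}$. Then
$\ell(d_X(x,y))\le m+2$, and the estimate follows. For the remaining pairs it follows from Step 1.
\end{proof}

\section{From the potential to the distance}

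\subsection{A length--area lemma}

We let $dA$ denote the Lebesgue measure on $\C$.

\begin{lem}\label{lem:length}
Fix $K,\delta>0$ and $0<r_0<1/e$. Let $u$ be a continuous subharmonic function on the unit disk, smooth
outside a finite set $Z$, such that
\[
|u(\zeta)-u(\zeta')|\le K\,\ell(|\zeta-\zeta'|)^{-1-\delta}\qquad\text{whenever }0<|\zeta-\zeta'|\le r_0 .
\]
Set $\lambda:=\sqrt{\Delta u}$ outside $Z$. If $r>0$ is small enough and $0,r\notin Z$, then $0$ and $r$
are joined by a path $\Gamma$, made of two segments and avoiding $Z$, such that
\[
\int_\Gamma\lambda\,|d\zeta|\le C\,\ell(r)^{-\delta/2}.
\]
The constant $C$ and the threshold for $r$ depend only on $K,\delta,r_0$.
\end{lem}

\begin{proof}
The Riesz measure $\Delta u$ dominates $\lambda^2dA$. For $R\le r_0$, Jensen's formula thus gives
\[
\int_{|\zeta|<R}\lambda^2\log\frac R{|\zeta|}\,dA
\le\int_0^{2\pi}\big(u(Re^{i\vartheta})-u(0)\big)\,d\vartheta\le2\pi K\,\ell(R)^{-1-\delta}.
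\]
Take $R=\sqrt\rho$ with $\rho$ small. Then $\ell(R)=\ell(\rho)-\log2\ge\ell(\rho)/2$, and
$\log(R/|\zeta|)\ge\frac12\log(1/|\zeta|)$ for $|\zeta|<\rho$. Hence
\begin{equation}\label{eq:area}
\int_{|\zeta|<\rho}\lambda^2\log\frac1{|\zeta|}\,dA\le C\,\ell(\rho)^{-1-\delta}.
\end{equation}
For $L\ge\ell(r)$, consider the annulus $A_L:=\{L<\ell(|\zeta|)\le2L\}$. By the Cauchy--Schwarz inequality
and \eqref{eq:area},
\[
\Big(\int_{A_L}\frac{\lambda}{|\zeta|}\,dA\Big)^2
\le\int_{A_L}\lambda^2\log\frac1{|\zeta|}\,dA\ \int_{A_L}\frac{dA}{|\zeta|^2\log(1/|\zeta|)}
\le C\,L^{-1-\delta}\cdot2\pi L .
\]
Take square roots, sum over $L=2^j\ell(r)$ for $j\ge0$, and pass to polar coordinates. We obtain
\[
\int_0^{2\pi}\Big(\int_0^r\lambda(te^{i\vartheta})\,dt\Big)d\vartheta\le C\,\ell(r)^{-\delta/2}.
\]
So there is a segment of Euclidean length $r$ which starts at $0$, has direction
$\vartheta\in(0,\pi/3)$, avoids $Z$, and has $\lambda$-length at most $C\ell(r)^{-\delta/2}$.
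The same argument, centered at the point $r$, provides such a segment starting at $r$ with direction in
$(2\pi/3,\pi)$.

These two segments meet. Indeed, the half-lines containing them form with $[0,r]$ a triangle whose base
angles are less than $\pi/3$, so that $[0,r]$ is its longest side. We take for $\Gamma$ the two other sides.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Let $x\ne y$ be points of $X\setminus E$ with $d_X(x,y)$ small. We work in the chart centered at $x$, where
$y$ has coordinates $h$ and $\theta=dd^cq_\theta$. Set
\[
u(\zeta):=(q_\theta+\f)\big(\zeta h/|h|\big),\qquad|\zeta|<1 .
\]
The complex line $\C h$ passes through $x\notin E$, so it meets $E\cap B$ in a finite set.
Since $q_\theta$ is Lipschitz, $u$ satisfies the assumptions of Lemma \ref{lem:length}.
Outside $E$, the metric induced by $\omega$ on the line is a fixed multiple of $\Delta u\,|d\zeta|^2$.
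The lemma, with $r=|h|$, therefore gives
\[
d_\omega(x,y)\le C\,\ell(|h|)^{-\delta/2}\le C\,\ell(d_X(x,y))^{-\delta/2}.
\]
This holds as soon as $d_X(x,y)\le r_1$, for some constant $r_1>0$.

As $E$ is nowhere dense, any two points of $X\setminus E$ are linked by a chain in $X\setminus E$ with a
bounded number of steps, each of $d_X$-length at most $r_1$. This bounds the diameter, and the diameter
bound gives the estimate for $r_1<d_X(x,y)<1/e$. Note that all constants depend only on
$(X,\omega_X)$, on $K,\delta$, and on the Lipschitz constants of the potentials $q_\theta$. \qed

\subsection{Proof of Theorem \ref{thmA}}

For $p>2n-1$ we have $\beta=1+\gamma_p$ with $\gamma_p>0$. By Proposition \ref{prop:modulus}, Theorem
\ref{thmC} applies to \eqref{eq:decomp} with $E=\emptyset$, $\delta=\gamma_p$ and a uniform constant $K$.
The potentials $q_\theta$ are uniformly Lipschitz by Section \ref{sec:setup}, so the resulting bounds are
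uniform on $\HH_{A,p,\K}$. \qed

\section{Examples}

We now prove Theorem \ref{thmB}. The metrics below are smooth truncations of radial examples like those of
\cite[Section 5.2]{GGZ23}, which already indicate that the range $p<2n-1$ has to be excluded.
Since $\log\log(f+3)\ge\log\log3>0$, it is enough to consider $p\ge2n-1$.

\subsection{Radial metrics}

Work in the chart centered at a point $x$, and set $t:=\log|z|^2$ and $s:=\log(-t)$.
Let $N$ be large, let $N'\ge N+3$, and let $\sigma:[N,\infty)\to(0,1]$ be smooth and decreasing.
Choose a smooth function $0\le\eta\le1$, supported in $(N,N')$ and equal to $1$ on $[N+1,N'-1]$.
Define a convex function $\chi$ by
\[
\chi''(t)=\frac{\eta(s)\sigma(s)}{t^2},\qquad\chi'=0\ \text{ near }-\infty .
\]
For $t\le-e^N$ we have $0\le\chi'(t)\le\sigma(s)/|t|$. After adding a constant to $\chi$, we have
$\chi(t)=bt$ for $t\ge-e^N$, with $0\le b\le e^{-N}$.

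Fix a cut-off function $\kappa$, supported in $B$ and equal to $1$ near $\{|z|\le1/2\}$, and set
\[
\omega:=\omega_X+dd^c\big(\kappa\,\chi(t)\big).
\]
This form is smooth, because $\chi(t)$ is constant near $x$. It dominates $\omega_X$ on $\{|z|\le1/2\}$, and
it equals $\omega_X+O(e^{-N})$ elsewhere. For large $N$ it is thus a K\"ahler form in $[\omega_X]$,
with $\omega\ge\omega_X/2$.

\subsubsection*{The density}
With respect to $dd^c|z|^2$, the eigenvalues of $dd^c\chi(t)$ are $\chi'/|z|^2$, with multiplicity $n-1$,
and $\chi''/|z|^2$. Since $\chi',\chi''\le1$, we have on $\{|z|\le1/2\}$
\[
C^{-1}\le f\le\frac{C}{|z|^{2n-2}}+C\,\frac{(\chi')^{n-1}\chi''}{|z|^{2n}},
\qquad\text{hence}\qquad|\log f|\le C|t| .
\]
The first term in the upper bound contributes a bounded amount to the Orlicz integral.
For the second we use polar coordinates and the inequality $(\chi')^{n-1}\chi''|t|^n\le\sigma(s)^n/|t|$.
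This gives
\begin{equation}\label{eq:exent}
\int_Xf\,|\log f|^n\big(\log\log(f+3)\big)^p\,dV_X\le C+C\int_N^{N'}\sigma(s)^ns^p\,ds .
\end{equation}

\subsubsection*{The distance}
Let $y$ be a point where $t=-e^N$, so that $\ell(d_X(x,y))=N+O(1)$. Every path from $x$ to $y$ crosses
the shell $\{N<s<N'\}$, on which $\omega\ge\chi''(t)\,i\partial t\wedge\bar\partial t$. Hence
\begin{equation}\label{eq:exdist}
d_\omega(x,y)\ge C^{-1}\int_{-e^{N'}}^{-e^N}\sqrt{\chi''(t)}\,dt
\ge C^{-1}\int_{N+1}^{N'-1}\sqrt{\sigma(s)}\,ds .
\end{equation}
The constants in \eqref{eq:exent} and \eqref{eq:exdist} do not depend on $N$, $N'$ or $\sigma$.

\subsection{Proof of Theorem \ref{thmB}}

For $p=2n-1$, take $\sigma(s)=(s\log s)^{-2}$, fix $N$ and let $N'\to\infty$. The right-hand side of
\eqref{eq:exent} stays bounded, because $\int^\infty s^{-1}(\log s)^{-2n}ds<\infty$. The right-hand side of
\eqref{eq:exdist} tends to infinity. This proves (1).

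For $p>2n-1$, take $\sigma(s)=s^{-(p+1)/n}$ and $N'=2N$, and let $N\to\infty$. The integral on the right of
\eqref{eq:exent} equals $\log2$, while \eqref{eq:exdist} gives
\[
d_\omega(x,y)\ge C^{-1}N^{1-\frac{p+1}{2n}}\ge C^{-1}\,\ell(d_X(x,y))^{-\gamma_p/2}.
\]
Since $d_X(x,y)\to0$, this proves (2). \qed

\begin{thebibliography}{GPSS24b}

\bibitem[Ahl73]{Ahl73} L.~V.~Ahlfors, \emph{Conformal invariants: topics in geometric function theory},
McGraw-Hill, 1973.

\bibitem[B\l o05]{Blo05} Z.~B\l ocki, \emph{On uniform estimate in Calabi--Yau theorem},
Sci. China Ser. A \textbf{48} (2005), suppl., 244--247.

\bibitem[CC21]{CC21} X.~Chen and J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I):
a priori estimates}, J. Amer. Math. Soc. \textbf{34} (2021), 909--936.

\bibitem[CIL92]{CIL92} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of
second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

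\bibitem[CL26]{CL26} J.~Chu and Y.~Liu, \emph{Alternative proof of the gradient estimate for complex Hessian
equations}, arXiv:2609.33091.

\bibitem[DDG$^+$14]{DDG14} J.-P.~Demailly, S.~Dinew, V.~Guedj, H.~H.~Pham, S.~Ko\l odziej and A.~Zeriahi,
\emph{H\"older continuous solutions to Monge--Amp\`ere equations}, J. Eur. Math. Soc. \textbf{16} (2014), 619--647.

\bibitem[DPS93]{DPS93} J.-P.~Demailly, T.~Peternell and M.~Schneider, \emph{K\"ahler manifolds with numerically
effective Ricci class}, Compositio Math. \textbf{89} (1993), 217--240.

\bibitem[GGZ23]{GGZ23} V.~Guedj, H.~Guenancia and A.~Zeriahi, \emph{Diameter of K\"ahler currents},
arXiv:2310.20482.

\bibitem[GPSS24a]{GPSS24a} B.~Guo, D.~H.~Phong, J.~Song and J.~Sturm, \emph{Diameter estimates in K\"ahler
geometry}, Comm. Pure Appl. Math. \textbf{77} (2024), 3520--3556.

\bibitem[GPSS24b]{GPSS24b} B.~Guo, D.~H.~Phong, J.~Song and J.~Sturm, \emph{Diameter estimates in K\"ahler
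geometry II: removing the small degeneracy assumption}, Math. Z. \textbf{308} (2024), Paper No.~43.

\bibitem[GPT23]{GPT23} B.~Guo, D.~H.~Phong and F.~Tong, \emph{On $L^\infty$ estimates for complex
Monge--Amp\`ere equations}, Ann. of Math. (2) \textbf{198} (2023), 393--418.

\bibitem[GPTW21]{GPTW21} B.~Guo, D.~H.~Phong, F.~Tong and C.~Wang, \emph{On the modulus of continuity of
solutions to complex Monge--Amp\`ere equations}, arXiv:2112.02354.

\bibitem[GSS26]{GSS26} B.~Guo, J.~Song and J.~Sturm, \emph{A short proof of the uniform Sobolev inequality on
K\"ahler spaces}, arXiv:2612.34995.

\bibitem[GT25]{GT25} V.~Guedj and T.~D.~T\^o, \emph{K\"ahler families of Green's functions},
J. \'Ec. polytech. Math. \textbf{12} (2025), 319--339.

\bibitem[Ko\l98]{Kol98} S.~Ko\l odziej, \emph{The complex Monge--Amp\`ere equation},
Acta Math. \textbf{180} (1998), 69--117.

\bibitem[Ko\l08]{Kol08} S.~Ko\l odziej, \emph{H\"older continuity of solutions to the complex Monge--Amp\`ere
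equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds},
Math. Ann. \textbf{342} (2008), 379--386.

\bibitem[Li21]{Li21} Y.~Li, \emph{On collapsing Calabi--Yau fibrations},
J. Differential Geom. \textbf{117} (2021), 451--483.

\bibitem[Liu24]{Liu24} J.~Liu, \emph{On relative $L^\infty$ estimate for complex Monge--Amp\`ere equations},
arXiv:2410.04393.

\bibitem[Tia87]{Tia87} G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with
$C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem[Vu23]{Vu23} D.-V.~Vu, \emph{Continuity of functions in complex Sobolev spaces}, arXiv:2312.01635.

\bibitem[Vu26]{Vu26} D.-V.~Vu, \emph{Uniform diameter and non-collapsing estimates for K\"ahler metrics},
J. Geom. Anal. \textbf{36} (2026), Paper No.~75.

\bibitem[Yau78]{Yau78} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex
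Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem[ZZ26]{ZZ26} L.~Zhang and Z.~Zhang, \emph{Complex Monge--Amp\`ere equation in Orlicz space and diameter
bound}, arXiv:2601.09893.

\end{thebibliography}

\end{document}
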